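\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{mathpazo}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RGS}{\textsf{Restricted Group SNDP}\xspace}
\newcommand{\gst}{\textsf{GST}\xspace}
\newcommand{\tset}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\rootn}{\operatorname{root}}

\title{A Greedy Algorithm for Survivable Group Connectivity\\ in Low-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small
An instance of \RGS consists of an $n$-vertex graph with edge or vertex costs, a root, and $h$ groups of vertices, each with a demand of at most $k$. The task is to buy a cheapest subgraph in which every group has a member joined to the root by the demanded number of edge-disjoint (or vertex-disjoint) paths. Chalermsook, Das, Even, Laekhanukit and Vaz [APPROX 2018] obtained an $O(\log n\log h)$ approximation in time $n^{f(w,k)}$ on graphs of treewidth $w$. They build a dynamic program over families of path partitions, unfold it into a tree, and round a linear program on that tree.

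We give a short proof of their theorem that needs none of these steps. The algorithm is a deterministic recursive greedy procedure, and a single argument handles both kinds of connectivity and both kinds of costs. The procedure maximizes prize minus cost, with a prize per group that is proportional to the height of the recursion. Its analysis consists of one exchange argument for cuts and the sum of two inequalities.
}
\end{abstract}

\section{Introduction}

A network that must survive failures needs several disjoint routes to each of its clients. When the clients come in groups, and one well-connected member can serve its whole group, the designer must also decide which members to connect. These two requirements together give the problem studied here.

In \RGS, the input is a simple undirected graph $G=(V,E)$ on $n$ vertices, costs $c:V\cup E\to\mathbb{R}_{\ge 0}$, a root $r$, and groups $S_1,\dots,S_h\subseteq V$ with demands $k_1,\dots,k_h\in[k]$. A subgraph is \emph{feasible} if, for every $i$, it contains $k_i$ disjoint paths from $r$ to one and the same vertex of $S_i$. We look for a feasible subgraph of minimum cost. ``Disjoint'' means edge-disjoint in the \emph{edge-connectivity} version and openly vertex-disjoint in the \emph{vertex-connectivity} version.

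The case $k=1$ is the \emph{Group Steiner Tree} problem (\gst). On trees, \gst has an $O(\log n\log h)$ approximation~\cite{GKR00}, and a ratio of $\log^{2-\epsilon}n$ is ruled out under a standard complexity assumption~\cite{HK03}. Chalermsook, Das, Laekhanukit and Vaz~\cite{CDLV17} extended the upper bound to graphs of bounded treewidth. Chalermsook, Das, Even, Laekhanukit and Vaz~\cite{CDELV18} then extended it to every fixed $k$. The purpose of this paper is to give an elementary proof of the latter result.

\subsection{Related Work}

The proof in~\cite{CDELV18} (see also~\cite{Vaz20}) has two halves. The first is a dynamic program (DP) whose cells hold families of $k$-tuples of local and global reachability relations. It comes with consistency rules, a proof that the local and global definitions agree, and a separate treatment of vertex-connectivity. The second half unfolds the DP table into a tree and applies the LP rounding of~\cite{CDLV17,GKR00}.

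Later work offers cleaner tools for each half. For rooted edge-connectivity, Chalermsook et al.~\cite{CDK21} describe a DP state by two mimicking networks, which preserve cuts up to a threshold; the states are still tied together by local consistency rules. Dinitz, Kortsarz and Li~\cite{DKL23} state the second half as a general tree labeling theorem, and Bamas, Li and Rohwedder~\cite{BLR25} develop a general method for rounding over DPs. Both of these round a linear program.

Our algorithm descends instead from the recursive greedy algorithm of Chekuri and P\'al~\cite{CP05}, which Ghuge and Nagarajan~\cite{GN20} adapted to trees. These algorithms guess how a budget is divided between two subproblems, and they run in quasi-polynomial time. For \gst on trees, the greedy algorithm of Chekuri, Even and Kortsarz~\cite{CEK06} runs in polynomial time, at the price of an extra factor $\log^{\epsilon}$ of the input size in the ratio.

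\subsection{Our Results \& Techniques}

We prove the main theorem of~\cite{CDELV18} in the following form.

\begin{theorem}\label{thm:main}
\RGS on graphs of treewidth $w$ has a deterministic $O(\log n\log h)$ approximation that runs in time $h^2\cdot n^{f(w,k)}$, where $f(w,k)=2^{O(w)}\log(k+1)$. This holds for edge- and vertex-connectivity, with costs on edges, vertices, or both.
\end{theorem}

The constant in the ratio is absolute, and $\log h$ is read as $1+\ln h$. We display the polynomial dependence on the number of groups, which is left implicit in~\cite{CDELV18}. The exponent there is $w^{O(wk)}$. Apart from the max-flow min-cut theorem, the only outside result we use is the existence of shallow tree decompositions.

\paragraph{Swapping in place of consistency rules:} We record the small cuts of a partial solution on its boundary. Two partial solutions with the same record can be swapped without any effect on the vertices outside. So, while working on one half of the graph, we may fill the other half with a stand-in. The algorithm handles only actual subgraphs and measures their connectivity by maximum flow, so there is no guessed information to keep consistent. Such cut records go back to Hagerup et al.~\cite{HKNR98}, their truncated form is used in~\cite{CDK21}, and our Lemma~\ref{lem:swap} is the usual gluing property of mimicking networks.

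\paragraph{Prizes in place of budgets:} Each stand-in is chosen among a number of options that depends only on $w$ and $k$. This is affordable in a recursion of depth $O(\log n)$, whereas guessing a budget at each level is not. We therefore drop the budget and maximize
\[
(\text{height})\cdot\lambda\cdot(\text{number of groups served})-(\text{cost})
\]
for a parameter $\lambda$. The prize grows by $\lambda$ at each level, which pays for the groups that the first half takes away from the second. The shape of the induction is that of~\cite{CP05}. Rescaling the submodular part of a ``submodular minus linear'' objective during a greedy process is the idea behind the distorted greedy algorithms of~\cite{Fel18,HFWK19}. We are not aware of an earlier use of it to remove the budgets from recursive greedy.

\paragraph{Organization:} Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:swap} proves the swapping lemma, Section~\ref{sec:greedy} analyzes the recursion, and Section~\ref{sec:alg} derives Theorem~\ref{thm:main}. The appendices verify two routine constructions and the running time.

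\section{Preliminaries}\label{sec:prelim}

We assume that $G$ is feasible and that no group contains $r$, since such a group needs no paths.

\paragraph{Items:} The \emph{items} are the elements of $U=V\cup E$. A set $X\subseteq U$ describes the subgraph $G[X]$ formed by the vertices in $X$ and those edges in $X$ that have both ends in $X$. This subgraph costs at most $c(X)$. We call $X$ feasible if $G[X]$ is, so the optimum value $\OPT$ is the least cost of a feasible set of items.

\paragraph{Cuts:} We split every vertex $v$ into two \emph{ports} $v^-$ and $v^+$, put $s=r^-$, and give each item some arcs.
\begin{itemize}
\item An edge $uv$ has the arcs $(u^+,v^-)$ and $(v^+,u^-)$, each of capacity $1$.
\item A vertex $v$ has the arc $(v^-,v^+)$. Its capacity is $1$ if we are in the vertex-connectivity version and $v\ne r$, and it is $k$ otherwise.
\end{itemize}
For $X\subseteq U$ and a set $Z$ of ports, $\cp_X(Z)$ is the total capacity of the arcs of items in $X$ that leave $Z$. For disjoint sets $A,B$ of ports, let
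\[
\mu_X(A,B)=\min\Bigl\{k,\ \min_{Z\supseteq A,\ Z\cap B=\emptyset}\cp_X(Z)\Bigr\}.
\]
One maximum flow computation evaluates this quantity. The next lemma is the standard vertex-splitting fact (proof in Appendix~\ref{app:prelim}). After it, the two versions of the problem need not be distinguished.

\begin{lemma}\label{lem:menger}
Let $X\subseteq U$, let $v\in X$ be a vertex other than $r$, and let $j\in[k]$. Then $G[X]$ contains $j$ disjoint $r$--$v$ paths if and only if $\mu_X(\{s\},\{v^-\})\ge j$.
\end{lemma}

\paragraph{Tree decomposition:} A tree decomposition of $G$ is a tree with a \emph{bag} of vertices at each node. Each vertex, and the pair of ends of each edge, lies in some bag, and the bags containing any given vertex form a subtree. The treewidth is the least $w$ for which there is such a decomposition with bags of size at most $w+1$.

\begin{theorem}[\cite{ACP87,Bod88,BH98}]\label{thm:shallow}
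For an $n$-vertex graph of treewidth $w$, one can compute in time $n^{O(w)}$ a rooted binary tree decomposition of height $O(\log n)$ with bags of size at most $3w+3$.
\end{theorem}

We use it with the items placed at the leaves (proof in Appendix~\ref{app:prelim}). A vertex $v$ \emph{occurs} in the item $v$ and in the edges incident to $v$.

\begin{lemma}\label{lem:tree}
One can compute in time $n^{O(w)}$ a rooted tree $\tset$ of height $O(\log n)$, whose leaves are the items and whose other nodes have exactly two children, with the following property. If $U_t$ is the set of leaves of the subtree at a node $t$, then at most $3w+3$ vertices occur both in an item of $U_t$ and in an item of $U\setminus U_t$.
\end{lemma}

Let $d_t$ be the number of nodes on a longest downward path from $t$, and let $d=d_{\rootn(\tset)}=O(\log n)$. For $X\subseteq U$, the groups that $X$ \emph{serves below $t$} are
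\[
C_t(X)=\{\,i\in[h] : G[X]\text{ has $k_i$ disjoint $r$--$v$ paths for some }v\in S_i\cap U_t\,\}.
\]
If $t$ has children $t',t''$, then $C_t(X)=C_{t'}(X)\cup C_{t''}(X)$. Moreover, $X$ is feasible exactly when $C_{\rootn(\tset)}(X)=[h]$.

\section{Key Concept: Swapping Partial Solutions}\label{sec:swap}

\paragraph{Profiles:} A port is \emph{private} to a node $t$ if it differs from $s$ and no arc of an item outside $U_t$ is incident to it. The \emph{boundary} $\partial_t$ consists of the ports that are incident to an arc of an item in $U_t$ and are not private to $t$. By Lemma~\ref{lem:tree}, $|\partial_t|\le 2(3w+3)+1$. The \emph{profile} of a set $X\subseteq U_t$ is the vector
\[
\bigl(\mu_X(P,\partial_t\setminus P)\bigr)_{P\subseteq\partial_t}.
\]
We write $X\equiv_t X'$ if $X$ and $X'$ have the same profile. There are at most $N=(k+1)^{2^{6w+7}}$ profiles at each node.

\begin{lemma}[Swap Lemma]\label{lem:swap}
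Let $X,X'\subseteq U_t$ with $X\equiv_t X'$, and let $Y\subseteq U\setminus U_t$.
\begin{enumerate}
\item[(a)] If $u$ is the sibling of $t$, then $C_u(X\cup Y)=C_u(X'\cup Y)$.
\item[(b)] If $p$ is the parent of $t$ and $Y\subseteq U_p$, then $X\cup Y\equiv_p X'\cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that $\mu_{X\cup Y}(A,B)=\mu_{X'\cup Y}(A,B)$ whenever $A\cup B$ contains no port private to $t$. This gives (b), because a port private to $t$ is private to $p$ and so is not in $\partial_p$. It also gives (a) by Lemma~\ref{lem:menger}: for a vertex $v\in U_u$, neither $s$ nor $v^-$ is private to $t$, and $v$ lies in $X\cup Y$ exactly when it lies in $X'\cup Y$.

Take any $Z\supseteq A$ that avoids $B$ and has $\cp_{X\cup Y}(Z)<k$. Then $\cp_X(Z)<k$, so the equality of the profiles at $P=Z\cap\partial_t$ yields a set $Z'$ with $Z'\cap\partial_t=P$ and $\cp_{X'}(Z')\le\cp_X(Z)$. Let $Z^*$ agree with $Z'$ on the ports private to $t$ and with $Z$ on all other ports. Then $Z^*$ contains $A$ and avoids $B$. It agrees with $Z'$ on the ends of all arcs of $X'$, and with $Z$ on the ends of all arcs of $Y$. Hence
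\[
\cp_{X'\cup Y}(Z^*)=\cp_{X'}(Z')+\cp_Y(Z)\le\cp_{X\cup Y}(Z).
\]
Thus $\mu_{X'\cup Y}(A,B)\le\mu_{X\cup Y}(A,B)$, and the reverse inequality follows by symmetry.
\end{proof}

\section{Recursive Greedy without Budgets}\label{sec:greedy}

\subsection{The Recursion}

Fix $\lambda>0$. The procedure $\Greedy(t,Y,I)$ receives a node $t$, a set $Y\subseteq U\setminus U_t$ of items that it may use for free, and a set $I\subseteq[h]$ of groups that carry a prize. It returns a family of subsets of $U_t$, at most one for each profile.

\paragraph{Candidates:} If $t$ is a leaf, the candidates are $\emptyset$ and $U_t$. If $t$ has children $t',t''$, the candidates are all the sets $X'\cup X''$ that arise from successive choices of
\begin{align*}
R&\in\Greedy(t'',\ \emptyset,\ \emptyset),\\
X'&\in\Greedy(t',\ Y\cup R,\ I),\\
X''&\in\Greedy\bigl(t'',\ Y\cup X',\ I\setminus C_{t'}(Y\cup X'\cup R)\bigr).
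\end{align*}
In words, we pick a stand-in $R$ for the right half, solve the left half, and then solve the right half for the groups that remain.

\paragraph{Output:} For each profile that occurs among the candidates, return one candidate $X$ of that profile that maximizes
\[
\score(X)=d_t\,\lambda\,|I\cap C_t(Y\cup X)|-c(X).
\]

\subsection{Correctness}

\begin{lemma}\label{lem:greedy}
For every $O\subseteq U_t$, the family $\Greedy(t,Y,I)$ contains a set $X\equiv_t O$ with
\[
\score(X)\ \ge\ \lambda\,|I\cap C_t(Y\cup O)|-c(O).
\]
\end{lemma}

\begin{proof}
It suffices to find such a set among the candidates. We use induction on $d_t$. At a leaf, $d_t=1$ and $X=O$ works. Otherwise, let $O'=O\cap U_{t'}$ and $O''=O\cap U_{t''}$. Applying the induction hypothesis to the three recursive calls in turn, with the sets $O''$, $O'$ and $O''$, we obtain
\[
R\equiv_{t''}O'',\qquad X'\equiv_{t'}O',\qquad X''\equiv_{t''}O''.
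\]
Let $X=X'\cup X''$ be the resulting candidate. Two applications of Lemma~\ref{lem:swap}(b) give $X\equiv_t O$. Define
\begin{align*}
J'&=I\cap C_{t'}(Y\cup X), & K'&=I\cap C_{t'}(Y\cup O),\\
J''&=(I\setminus J')\cap C_{t''}(Y\cup X), & K''&=I\cap C_{t''}(Y\cup O).
\end{align*}
By Lemma~\ref{lem:swap}(a), we may swap $R$ for $X''$, $R$ for $O''$, and $X'$ for $O'$, respectively, to get
\[
I\cap C_{t'}(Y\cup X'\cup R)=J',\quad
I\cap C_{t'}(Y\cup O'\cup R)=K',\quad
I\cap C_{t''}(Y\cup X'\cup O'')=K''.
\]
In particular, the third call has prize set $I\setminus J'$. Since $d_{t'},d_{t''}\le d_t-1$, the inequalities that the induction hypothesis provides for $X'$ and $X''$ imply
\begin{align*}
(d_t-1)\lambda|J'|-c(X')&\ \ge\ \lambda|K'|-c(O'),\\
(d_t-1)\lambda|J''|-c(X'')&\ \ge\ \lambda|K''\setminus J'|-c(O'')\ \ge\ \lambda|K''|-\lambda|J'|-c(O'').
\end{align*}
Adding them and moving $\lambda|J'|$ to the left, we find
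\[
d_t\lambda\bigl(|J'|+|J''|\bigr)-c(X)\ \ge\ \lambda\bigl(|K'|+|K''|\bigr)-c(O).
\]
This proves the lemma, because $I\cap C_t(Y\cup X)$ is the disjoint union of $J'$ and $J''$, while $I\cap C_t(Y\cup O)=K'\cup K''$.
\end{proof}

\section{The Algorithm for \RGS}\label{sec:alg}

Theorem~\ref{thm:main} now follows from the usual charging argument for set cover~\cite{Chv79}.

\paragraph{Algorithm:} Let $\gamma$ be the least item cost such that the items of cost at most $\gamma$ form a feasible set. Then $\gamma\le\OPT\le|U|\gamma$. If $\gamma=0$, output that set. Otherwise, start with $H=\emptyset$, $I=[h]$ and $\lambda=\gamma/h$, and repeat the following steps while $I\ne\emptyset$.
\begin{enumerate}
\item Let $X$ be a set of highest score in $\Greedy(\rootn(\tset),\emptyset,I)$, and let $J=I\cap C_{\rootn(\tset)}(X)$.
\item If $\score(X)>0$, add $X$ to $H$ and remove $J$ from $I$. Otherwise, double $\lambda$.
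\end{enumerate}
Finally, output $G[H]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A group leaves $I$ only when a subset of $H$ serves it, so the output is feasible.

Lemma~\ref{lem:greedy}, with an optimal solution as $O$, shows that $\score(X)\ge\lambda|I|-\OPT$ in every iteration. Hence $\lambda$ is doubled only when $\lambda|I|\le\OPT$. As $\lambda|I|=\gamma\le\OPT$ at the start, we have $\lambda|I|\le2\,\OPT$ throughout. When $X$ is added to $H$, its score $d\lambda|J|-c(X)$ is positive. So $J\neq\emptyset$ and
\[
c(X)\ <\ d\lambda|J|\ \le\ 2d\,\OPT\cdot\frac{|J|}{|I|}\ \le\ 2d\,\OPT\sum_{j=|I|-|J|+1}^{|I|}\frac1j .
\]
The ranges of $j$ in different iterations are disjoint. Therefore
\[
c(H)\le 2d\,(1+\ln h)\,\OPT=O(\log n\log h)\cdot\OPT.
\]

At most $h$ iterations add a set to $H$. At most $1+\log_2(h|U|)$ iterations double $\lambda$, since a doubling requires $\lambda\le\OPT\le|U|\gamma$. Each iteration takes time $h\cdot n^{O(\log N)}$ (Appendix~\ref{app:time}), and $\log N=2^{6w+7}\log(k+1)$. This gives the stated running time.
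\end{proof}

\appendix

\section{Details of the Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:menger}]
An $r$--$v$ path in $G[X]$ with inner vertices $x_1,\dots,x_\ell$ lifts to the directed path $r^-r^+x_1^-x_1^+\cdots x_\ell^-x_\ell^+v^-$ on the arcs of $X$. The lifts of $j\le k$ disjoint paths respect the capacities, so $\mu_X(\{s\},\{v^-\})\ge j$.

Conversely, suppose that $\mu_X(\{s\},\{v^-\})\ge j$. By max-flow min-cut, the arcs of $X$ support an integral acyclic $s$--$v^-$ flow of value $j$. Decompose it into $j$ paths. Each alternates between vertex arcs and edge arcs, so it is the lift of an $r$--$v$ path in $G[X]$; here we use $v\in X$. No edge $xy$ is used twice. Indeed, each of its arcs has capacity $1$, and if both carried flow, then so would $(x^-,x^+)$ and $(y^-,y^+)$, closing a cycle. In the vertex-connectivity version, the unit capacities of the vertex arcs also keep the inner vertices distinct.
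\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Take the decomposition of Theorem~\ref{thm:shallow}, and assign each item to one node whose bag contains the vertices occurring in it. Give every node $b$ two new children. The first takes over the old children of $b$. The second is the root of a balanced binary tree whose leaves are the items assigned to $b$, if there are any. All these new nodes receive the bag of $b$. The result is again a binary tree decomposition, and its height is $O(\log n)$ because $|U|\le n^2$.

Let $U_t$ be the set of items in the subtree at $t$. A vertex that occurs both in an item of $U_t$ and in an item of $U\setminus U_t$ belongs to a bag inside this subtree and to a bag outside it. It thus belongs to the bag of $t$, which has size at most $3w+3$. Finally, delete the nodes with $U_t=\emptyset$ and suppress the nodes that have a single child. This leaves the sets $U_t$ of the remaining nodes unchanged.
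\end{proof}

\section{Running Time Analysis}\label{app:time}

A call of $\Greedy$ returns at most $N$ sets. It therefore makes at most $1+N+N^2\le3N^2$ direct recursive calls and examines at most $N^3$ candidates. The profile and the score of a candidate are found with at most $2^{6w+7}+n$ maximum flow computations and $h\cdot n^{O(1)}$ further steps, and the same bound covers the prize set of a recursive call. The recursion has $d=O(\log n)$ levels, so a call at the root generates at most $(3N^2)^d=n^{O(\log N)}$ calls in total. It thus takes time $h\cdot n^{O(\log N)}$, which also covers the computation of $\tset$ and $\gamma$.

\end{document}
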